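\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mod}{\operatorname{Mod}\text{-}}
\newcommand{\fgmod}{\operatorname{mod}\text{-}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\rightharpoonup}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GKdim}{GKdim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
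\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Quotient Morita Theory via Subobjects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Li and Wu characterized the quotient categories of finitely generated
modules over a right noetherian ring by a notion of ampleness relative to a
Gabriel topology. We give a short elementary proof of their theorem. The
comparison functor is exact, kills no nonzero object, and lifts subobjects;
lifting the graph of a morphism shows that it is full. No inverse functor is
constructed, and the closedness of the ring becomes a consequence. We also give
direct proofs of their two Morita theorems for quotient categories and of their
criterion for the noncommutative Auslander theorem.
\end{abstract}

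\maketitle
\tableofcontents

\section{Introduction}

Serre \cite{Se} described the coherent sheaves on a projective scheme as
finitely generated graded modules taken modulo those of finite length. Artin and
Zhang \cite[Thm.~4.5]{AZ} turned this description into a way of recognizing the
quotient categories of noncommutative projective geometry, namely by the
presence of an ample pair. Recently, Chen, Li and Wu \cite{CLW} obtained a
recognition theorem of this kind for an arbitrary Gabriel topology.

For a ring $A$ with a Gabriel topology $\cF$, write
$\pi\colon\Mod A\to\Mod A/\cF$ for the quotient of the category of right
$A$-modules by the $\cF$-torsion modules, and $\omega$ for the right adjoint of
$\pi$. A module $Y$ is \emph{$\cF$-closed} when the unit $Y\to\omega\pi Y$ is
bijective. For right noetherian $A$, the corresponding quotient of the category
of finitely generated modules is written $\fgmod A/\cF$.

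Now let $\cM$ be an object of an abelian category $\cC$, and let $\cF$ be a
Gabriel topology on $A=\End_\cC(\cM)$. Following \cite[Def.~3.3]{CLW}, we call
$\cM$ \emph{$\cF$-ample} if it has the three properties below.
\begin{enumerate}[label=(A\arabic*)]
\item Each object of $\cC$ is a quotient of a finite direct sum $\cM^r$.
\item Each $I\in\cF$ contains elements $f_1,\dots,f_r$ for which
  $(f_i)\colon\cM^r\to\cM$ is epic.
\item The functor $\Hom_\cC(\cM,-)$ takes epimorphisms to maps with
  $\cF$-torsion cokernel.
\end{enumerate}
Our main purpose is to give a simple proof of the following result
\cite[Thm.~1.1]{CLW}.

\begin{theorem}[Proposition~\ref{prop:converse} and Theorem~\ref{thm:ample}]
\label{main:serre}
Let $A$ be a right noetherian ring with a Gabriel topology $\cF$.
\begin{enumerate}
\item If $A$ is the endomorphism ring of an $\cF$-ample object of an abelian
  category $\cC$, then $\cC\simeq\fgmod A/\cF$ and $A$ is $\cF$-closed.
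\item If $A$ is $\cF$-closed, then $\pi A$ is an $\cF$-ample object of
  $\fgmod A/\cF$.
\end{enumerate}
\end{theorem}

The equivalence is $\Phi=\pi\Hom_\cC(\cM,-)$. The proof in \cite{CLW} first
shows that all the modules $\Hom_\cC(\cM,\cX)$ are closed
\cite[Lems.~3.8, 3.9 and Prop.~3.10]{CLW}, and then compares the two categories
by means of presentations. Another route, through ind-completion and the
Popescu--Gabriel theorem, is indicated in \cite[Rem.~3.12]{CLW}. Two short
proofs of related theorems are also known. Polishchuk \cite[Thm.~2.4]{Po}, who
treats coherent $\mathbb Z$-algebras, constructs a partial left adjoint,
descends it to the quotient, and checks that the unit and the counit are
invertible. Krause \cite[Prop.~7]{Kr} uses Auslander's formula for coherent
functors and a cofinality argument for the calculus of fractions.

We begin as Polishchuk does, by noting that $\Phi$ is exact and kills no nonzero
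object. All that remains then follows from one observation: every subobject of
$\Phi\cX$ comes from a subobject of $\cX$. Indeed, a morphism is determined by
its graph, which is a subobject, so $\Phi$ is full. Thus we need no preliminary
study of closed modules, no inverse functor and no auxiliary category. Passing
to graphs is a folklore device, but we know of no earlier use of it for this
theorem. The same argument applies to cocomplete categories
(Remark~\ref{rem:large}).

The other three theorems in the introduction of \cite{CLW} also have short
proofs, which we include. They streamline the arguments of \cite{CLW}, and the
shared ingredients are identified where they occur. The first of these theorems
\cite[Thm.~1.2]{CLW} refines \cite[Thm.~2.13]{LSW}; for the topologies generated
by the trace ideals, the equivalence goes back to Kato and M\"uller (see
\cite{Mu,CDN}).

\begin{theorem}\label{main:context}
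Let $A$ and $B$ carry Gabriel topologies $\cF$ and $\cG$. A Morita context
$(A,B,M,N,\xi,\zeta)$ induces an equivalence $\Mod A/\cF\simeq\Mod B/\cG$
precisely when
\begin{enumerate}
\item both $-\otimes_BM$ and $-\otimes_AN$ take torsion modules to torsion
  modules, and
\item $\coker\xi$ is $\cF$-torsion and $\coker\zeta$ is $\cG$-torsion.
\end{enumerate}
\end{theorem}

For closed rings there are no other equivalences \cite[Thm.~1.3]{CLW}.

\begin{theorem}\label{main:morita}
Let $A$ be $\cF$-closed and $B$ be $\cG$-closed, and let
$\overline F\colon\Mod A/\cF\to\Mod B/\cG$ be an equivalence with quasi-inverse
$\overline G$. Put $M=\omega_\cF\overline G\pi_\cG B$ and
$N=\omega_\cG\overline F\pi_\cF A$.
\begin{enumerate}
\item There are ring isomorphisms $B\cong\End_A(M)$ and $A\cong\End_B(N)$,
  which give bimodules ${}_BM_A$ and ${}_AN_B$.
\item There are bimodule isomorphisms $N\cong\Hom_A(M,A)$ and
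  $M\cong\Hom_B(N,B)$.
\item The objects $\pi_\cF M$ and $\pi_\cG N$ are fully $\cG$-ample and fully
  $\cF$-ample, respectively \textup(Definition~\ref{def:fully}\textup).
\item Some Morita context $(A,B,M,N,\xi,\zeta)$ induces $\overline F$ and
  $\overline G$.
\end{enumerate}
\end{theorem}

The last theorem \cite[Thm.~1.4]{CLW} extends one direction of a criterion of
Bao, He and Zhang \cite[Thm.~0.3]{BHZ} beyond semisimple Hopf algebras. Our
proof of it does not use quotient categories.

\begin{theorem}\label{main:auslander}
Let $S$ be a noetherian GK-Cohen--Macaulay algebra over a field $k$, without
zero-divisors and of GK dimension $d\geq2$. Let $H$ be a finite-dimensional Hopf
$k$-algebra, with nonzero left integral $t$, such that $S$ is a left $H$-module
algebra and a faithful $H$-module. If $\GKdim\bigl(S\#H/(1\#t)\bigr)\leq d-2$,
then the Auslander map $\psi\colon S\#H\to\End_{S^H}(S)$ is bijective.
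\end{theorem}

Section~\ref{sec:quot} collects the facts on quotient categories that we need,
together with the lemma on graphs. Theorem~\ref{main:serre} is proved in
Section~\ref{sec:ample}, Theorems~\ref{main:context} and~\ref{main:morita} in
Section~\ref{sec:morita}, and Theorem~\ref{main:auslander} in
Section~\ref{sec:auslander}. No result of \cite{CLW} or \cite{LSW} is used.

\section{Quotient categories and exact functors}\label{sec:quot}

\subsection{Quotient categories and closed modules}

Modules are right modules unless we say otherwise. A module is
\emph{$\cF$-torsion} if each of its elements is annihilated by a right ideal in
$\cF$. The category $\Mod A/\cF$ has an object $\pi Y$ for each module $Y$, and
\begin{equation}\label{eq:hom}
  \Hom(\pi W,\pi Y)=\varinjlim\Hom_A(W_0,Y/Y_0),
\end{equation}
where $W_0\subseteq W$ and $Y_0\subseteq Y$ range over the submodules with
$W/W_0$ and $Y_0$ torsion. If $A$ is right noetherian, the same formula defines
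$\fgmod A/\cF$, which is therefore a full subcategory of $\Mod A/\cF$; the
inclusion is exact. We use the following standard facts \cite[Chap.~III]{Ga}.
\begin{enumerate}[label=(Q\arabic*)]
\item The functor $\pi$ is exact, preserves coproducts, and kills exactly the
  torsion modules.
\item Every subobject of $\pi Y$ is $\pi U$ for a submodule $U\subseteq Y$.
  (If a monomorphism into $\pi Y$ is represented by $f\colon W_0\to Y/Y_0$ in
  \eqref{eq:hom}, take for $U$ the preimage of $\im f$.)
\item The functor $\omega$ is fully faithful, and $\pi\omega\cong\id$. By
  adjunction $\omega\cong\Hom(\pi A,-)$, and the unit $Y\to\omega\pi Y$ becomes
  the map $\Hom_A(A,Y)\to\Hom(\pi A,\pi Y)$ given by $\pi$. In particular,
  $A=\End(\pi A)$ when $A$ is closed.
\item An exact functor from $\Mod A$ to an abelian category that kills the
  torsion modules factors through $\pi$. For functors $F,F'$ on $\Mod A/\cF$,
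  each isomorphism $F\pi\cong F'\pi$ comes from an isomorphism $F\cong F'$.
\end{enumerate}
Only (Q1) and (Q2) are needed for the equivalence in Theorem~\ref{main:serre}.

\subsection{Exact functors that lift subobjects}

\begin{lemma}\label{lem:graph}
An exact functor $\Phi\colon\cC\to\cD$ between abelian categories is fully
faithful provided that, for every $\cX\in\cC$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Phi\cX=0$ implies $\cX=0$, and
\item every subobject of $\Phi\cX$ is $\Phi\cZ$ for a subobject $\cZ$ of $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (a) to the image, kernel and cokernel of a morphism $f$. This shows that
$f$ is zero if $\Phi f$ is zero, and invertible if $\Phi f$ is invertible. In
particular, $\Phi$ is faithful.

Let $\varphi\colon\Phi\cX\to\Phi\cY$ be a morphism. Its graph
$(1,\varphi)\colon\Phi\cX\to\Phi(\cX\oplus\cY)$ is a subobject, so by (b) it is
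$\Phi$ of a subobject $(p,q)\colon\cZ\to\cX\oplus\cY$. This means that $\Phi p$
is invertible and $\Phi q=\varphi\circ\Phi p$. Hence $p$ is invertible and
$\varphi=\Phi(qp^{-1})$.
\end{proof}

\section{Ample objects and quotient categories}\label{sec:ample}

\subsection{Ampleness of a closed ring}

Theorem~\ref{main:morita} refers to the following variant of ampleness
\cite[Def.~3.4]{CLW}.

\begin{definition}\label{def:fully}
An object $\cM$ of a cocomplete abelian category $\cC$ is \emph{fully
$\cF$-ample} if it satisfies (A1) and (A2) with arbitrary coproducts allowed in
place of finite ones, together with (A3) and the following condition.
\begin{enumerate}[label=(A4)]
\item For each family $(\cX_\lambda)$, the map
  $\bigoplus_\lambda\Hom_\cC(\cM,\cX_\lambda)\to
  \Hom_\cC(\cM,\bigoplus_\lambda\cX_\lambda)$ has $\cF$-torsion cokernel.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:converse}
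If $A$ is $\cF$-closed, then $\pi A$ is fully $\cF$-ample in $\Mod A/\cF$. If
$A$ is also right noetherian, then $\pi A$ is $\cF$-ample in $\fgmod A/\cF$.
\end{proposition}

\begin{proof}
By (Q3), $\End(\pi A)=A$. Every module is a quotient of a free module, which
gives (A1). If $(f_\lambda)_{\lambda\in\Lambda}$ generates $I\in\cF$, then
$(f_\lambda)\colon A^{(\Lambda)}\to A$ has torsion cokernel $A/I$, so $\pi$ makes
it epic; this gives (A2). In the noetherian case both index sets can be taken
finite. Finally, $\pi\Hom(\pi A,-)\cong\pi\omega\cong\id$ preserves epimorphisms
and coproducts, so $\pi$ kills the cokernels in (A3) and (A4).
\end{proof}

\subsection{A recognition theorem}

\begin{theorem}\label{thm:ample}
Let $\cM$ be an $\cF$-ample object of an abelian category $\cC$, with
$A=\End_\cC(\cM)$ right noetherian. Then $\Phi=\pi\Hom_\cC(\cM,-)$ gives an
equivalence $\cC\simeq\fgmod A/\cF$, and $A$ is $\cF$-closed.
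\end{theorem}

\begin{proof}
We regard $\Phi$ as a functor into $\Mod A/\cF$. It is left exact, and it
preserves epimorphisms by (A3), so it is exact.

\emph{Step 1: $\Phi$ kills no nonzero object.}
If $\Phi\cX=0$, then each $g\colon\cM\to\cX$ satisfies $gI=0$ for some
$I\in\cF$. By (A2), the composite of $g$ with an epimorphism $\cM^r\to\cM$ is
zero, so $g=0$. Thus $\cX=0$ by (A1).

\emph{Step 2: $\Phi$ lifts subobjects.}
A submodule $U$ of $A^r=\Hom_\cC(\cM,\cM^r)$ has finitely many generators
$u_1,\dots,u_s$. The morphism $u=(u_i)\colon\cM^s\to\cM^r$ induces a map
$A^s\to A^r$ with image $U$, whence
\begin{equation}\label{eq:lift}
  \pi U=\im\Phi(u).
\end{equation}
Let $\cV$ be a subobject of $\Phi\cX$, and choose an epimorphism
$e\colon\cM^r\to\cX$. By (Q2), the preimage of $\cV$ under
$\Phi e\colon\pi A^r\to\Phi\cX$ is some $\pi U$. Since $\Phi e$ is epic,
\eqref{eq:lift} gives $\cV=\im\Phi(eu)=\Phi(\im eu)$.

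\emph{Step 3: conclusion.}
By Lemma~\ref{lem:graph}, $\Phi$ is fully faithful. Each $\Phi\cX$ is a quotient
of some $\pi A^r$, so it is isomorphic to some $\pi(A^r/U)$. Conversely,
$\pi(A^r/U)\cong\Phi(\coker u)$ by \eqref{eq:lift}. Hence
$\cC\simeq\fgmod A/\cF$. Lastly, the map $A\to\End(\pi A)$ in (Q3) is the map
$\End_\cC(\cM)\to\End(\Phi\cM)$ given by $\Phi$. It is bijective, so $A$ is
closed.
\end{proof}

\begin{remark}\label{rem:large}
Let $\cC$ be a cocomplete abelian category and $\cM$ a fully $\cF$-ample object,
with no finiteness assumption on $A$. The map
$A^{(\Lambda)}\to\Hom_\cC(\cM,\cM^{(\Lambda)})$ is injective, because finite
subcoproducts are direct summands. So (A4) identifies $\Phi(\cM^{(\Lambda)})$
with $\pi A^{(\Lambda)}$. The proof above therefore applies with arbitrary index
sets in place of $r$ and $s$. It shows that $A$ is closed and that
$\cC\simeq\Mod A/\cF$. Exactness of filtered colimits in $\cC$ need not be
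assumed.
\end{remark}

\section{Morita contexts and quotient equivalences}\label{sec:morita}

\subsection{From Morita contexts to equivalences}

A \emph{Morita context} $(A,B,M,N,\xi,\zeta)$ consists of bimodules ${}_BM_A$
and ${}_AN_B$ and bimodule maps $\xi\colon N\otimes_BM\to A$ and
$\zeta\colon M\otimes_AN\to B$, written $n\otimes m\mapsto nm$ and
$m\otimes n\mapsto mn$, with $(m'n)m=m'(nm)$ and $(nm)n'=n(mn')$. These give
natural maps
\[
  \xi_X\colon X\otimes_AN\otimes_BM\to X,\qquad
  \zeta_Y\colon Y\otimes_BM\otimes_AN\to Y.
\]
The context \emph{induces an equivalence} if there are functors $\overline F$
and $\overline G$ between the quotient categories with
\begin{equation}\label{eq:induced}
  \overline F\pi_\cF\cong\pi_\cG(-\otimes_AN),\qquad
  \overline G\pi_\cG\cong\pi_\cF(-\otimes_BM),
\end{equation}
and if all $\pi_\cF(\xi_X)$ and $\pi_\cG(\zeta_Y)$ are invertible. By (Q4), the
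two functors are then unique up to isomorphism and mutually quasi-inverse.

The two identities in the next proof also underlie \cite[Lem.~4.3]{CLW}. We use
the second to obtain exactness, so that (Q4) replaces the descent criterion for
right exact functors in \cite[Prop.~2.4]{CLW}.

\begin{lemma}\label{lem:exact}
If $\coker\xi$ is $\cF$-torsion, then every $\pi_\cF(\xi_X)$ is invertible and
the functor $\pi_\cF(-\otimes_BM)$ is exact.
\end{lemma}

\begin{proof}
The ideal $I=\im\xi$ belongs to $\cF$, so modules annihilated by $I$ are
torsion. For $w\in X\otimes_AN\otimes_BM$ and $z\in Y\otimes_BM$, we have
\[
  w\cdot(nm)=\xi_X(w)\otimes n\otimes m,\qquad
  z\cdot(nm)=\zeta_Y(z\otimes n)\otimes m,
\]
as one sees on pure tensors. By the first identity, $I$ annihilates $\ker\xi_X$.
It also annihilates $\coker\xi_X=X/XI$, so $\pi_\cF(\xi_X)$ is invertible.

Let $i\colon Y\to Y'$ be injective and $z\in\ker(i\otimes M)$. Naturality of
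$\zeta_Y$ gives $i(\zeta_Y(z\otimes n))=0$, so $\zeta_Y(z\otimes n)=0$ for all
$n$. By the second identity, $zI=0$. Hence the right exact functor
$\pi_\cF(-\otimes_BM)$ preserves monomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:context}]
Assume (1) and (2). By Lemma~\ref{lem:exact} and its mirror image, all
$\pi_\cF(\xi_X)$ and $\pi_\cG(\zeta_Y)$ are invertible, and the right-hand sides
in \eqref{eq:induced} are exact. They kill torsion modules by (1), so (Q4)
supplies $\overline F$ and $\overline G$.

Conversely, equivalences preserve zero objects, so \eqref{eq:induced} gives (1).
The invertibility of $\pi_\cF(\xi_A)$ and $\pi_\cG(\zeta_B)$ gives (2).
\end{proof}

Exactness also shows that $\Tor_i^B(Y,M)$ and $\Tor_i^A(X,N)$ are torsion for
$i\geq1$. So under (1) and (2) both bimodules are compatible with the topologies
in the sense of \cite[Def.~4.2]{CLW}.

\subsection{From equivalences to Morita contexts}

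As in classical Morita theory, the context is formed by the morphisms between
two generators of one category. The comparison of adjoints below is the one made
in \cite[Thm.~4.8]{CLW}.

\begin{proof}[Proof of Theorem~\ref{main:morita}]
Let $\cD=\Mod A/\cF$, and put
\[
  p=\pi_\cF,\qquad q=\overline G\pi_\cG,\qquad \cP=pA,\qquad \cQ=qB.
\]
By (Q3), $\End(\cP)=A$ and $\End(\cQ)=B$. The right adjoints of $p$ and $q$ are
$\Hom_\cD(\cP,-)\cong\omega_\cF$ and
$\Hom_\cD(\cQ,-)\cong\omega_\cG\overline F$, and both are fully faithful. Thus
$M=\Hom_\cD(\cP,\cQ)$ and $N=\Hom_\cD(\cQ,\cP)$, and composition in $\cD$ defines
a Morita context $(A,B,M,N,\xi,\zeta)$. The situation is symmetric in $p$ and
$q$, so we prove one half of each assertion.

(1), (2) Since $\Hom_\cD(\cP,-)$ is fully faithful, composition gives
isomorphisms
\begin{equation}\label{eq:ff}
  \Hom_\cD(\cQ,\cX)\cong\Hom_A\bigl(M,\Hom_\cD(\cP,\cX)\bigr),
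\end{equation}
natural in $\cX\in\cD$ and right $B$-linear. Take $\cX=\cQ$ and $\cX=\cP$.

(3) The counit $pM\to\cQ$ is invertible and commutes with the left $B$-actions.
By Proposition~\ref{prop:converse}, $\cQ=\overline G\pi_\cG B$ is fully
$\cG$-ample.

(4) By \eqref{eq:ff}, the functors $q$ and $p(-\otimes_BM)$ have isomorphic right
adjoints, so they are isomorphic. This gives \eqref{eq:induced}, and with it
condition (1) of Theorem~\ref{main:context}. As $\cQ$ is a generator, the
morphisms $n\colon\cQ\to\cP$ are jointly epic. Since $p\,\omega_\cF\cong\id$, the
maps $\omega_\cF(n)\colon M\to A$, $m\mapsto nm$, become jointly epic under $p$.
The projection $A\to\coker\xi$ vanishes on each of their images, so
$p(\coker\xi)=0$. This gives condition (2), and Theorem~\ref{main:context}
applies.
\end{proof}

\section{The noncommutative Auslander theorem}\label{sec:auslander}

Let $H$ be a finite-dimensional Hopf algebra over $k$, let $t\neq0$ be a left
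integral, and let $S$ be a left $H$-module algebra. We regard $S$ and $H$ as
subalgebras of $B=S\#H$, and put $T=BtB$. The Auslander map is the ring
homomorphism
\[
  \psi\colon B\to\End_{S^H}(S),\qquad \psi(sh)(x)=s(h\act x),
\]
where $S$ is viewed as a right $S^H$-module. Recall that $S$ is
\emph{GK-Cohen--Macaulay} of dimension $d$ if
\[
  \inf\{i\mid\Ext_S^i(Y,S)\neq0\}=d-\GKdim_SY
\]
for every nonzero finitely generated left or right $S$-module $Y$.

The first lemma is the well-known fact that $S\subseteq B$ is a Frobenius
extension (compare \cite[Lem.~1.26]{Zh}). We recall its proof.

\begin{lemma}\label{lem:frobenius}
The right $S$-module $B$ is free of finite rank, and
$\Ext_B^i(Y,B)\cong\Ext_S^i(Y,S)$ for all $B$-modules $Y$ and all $i$.
\end{lemma}

\begin{proof}
By the Larson--Sweedler theorem \cite[Thm.~2.1.3]{Mo}, the antipode $\sigma$ is
bijective, and there is $\lambda\in H^*$ such that
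$\sum h_{(1)}\lambda(h_{(2)})=\lambda(h)1$ and the form $\lambda(hh')$ is
nondegenerate. Choose bases $(h_i)$ and $(h'_j)$ of $H$ with
$\lambda(h_ih'_j)=\delta_{ij}$. The map $\beta\colon B\to S$,
$sh\mapsto\lambda(h)s$, is an $S$-bimodule map by the first property of
$\lambda$. The formula $sh=\sum h_{(2)}\bigl(\sigma^{-1}(h_{(1)})\act s\bigr)$
shows that the $h'_j$ generate $B_S$, and $\beta(h_ih'_js)=\delta_{ij}s$ shows
that they form a basis.

The right $B$-linear map $B\to\Hom_S(B,S)$, $b\mapsto\beta(b\,\cdot)$, sends
$\sum s_ih_i$ to the map $h'_j\mapsto s_j$, so it is bijective. Hence
$\Hom_B(-,B)\cong\Hom_S(-,S)$. Apply this to a projective resolution of $Y$ over
$B$, which is also one over $S$.
\end{proof}

The next criterion is a case of \cite[Cor.~5.3]{CLW}; its prototype for
idempotents is due to Buchweitz \cite[Prop.~2.9]{Bu}. The proof only uses that
$\psi(T)$ is a left ideal of $\End_{S^H}(S)$, which is the calculation of
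\cite[Lem.~4.3(3)]{CLW}.

\begin{proposition}\label{prop:auslander}
Suppose that $S$ has no zero-divisors and that $t\act x_0\neq0$ for some
$x_0\in S$. If $\Hom_B(B/T,B)=\Ext_B^1(B/T,B)=0$, then $\psi$ is bijective.
\end{proposition}

\begin{proof}
Since $t$ is a left integral, $bst=\psi(b)(s)\,t$ for $b\in B$ and $s\in S$. In
particular, $T=StB$. If $\psi(b)=0$, then $bT=0$, so $b=0$ because
$\Hom_B(B/T,B)=0$. We may thus view $B$ as a subring of $\End_{S^H}(S)$.

Let $f\in\End_{S^H}(S)$. As $t\act S\subseteq S^H$, we have
$f\circ(st)=f(s)\,t$ for all $s\in S$, and so $fT\subseteq T$. Since
$\Ext_B^1(B/T,B)=0$, the right $B$-linear map $T\to B$, $y\mapsto fy$, is left
multiplication by some $b\in B$. Then $(f-b)\circ(st)=0$. Evaluation at $x_0$
gives $(f-b)(s)\cdot(t\act x_0)=0$ for all $s\in S$, so $f=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:auslander}]
Faithfulness provides $x_0$. The right $S$-module $B/T$ is finitely generated,
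and $S$ acts on it through the subalgebra $S/(S\cap T)$ of $B/T$. Its GK
dimension over $S$ is therefore at most $\GKdim(B/T)\leq d-2$. By the
Cohen--Macaulay property and Lemma~\ref{lem:frobenius},
$\Ext_B^i(B/T,B)=0$ for $i=0,1$. Now apply Proposition~\ref{prop:auslander}.
\end{proof}

\subsection*{AI Statement}
This paper, including its proofs, was written by an AI system.

\end{document}
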